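\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kG}{\mathcal{G}}
\newcommand{\kL}{\mathcal{L}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title{The asymptotic number of $q$-matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the logarithm of the number of $q$-matroids of rank $r$ on $\Fq^n$, up to absolute constant factors, for all $q$ and all $2\le r\le n-2$. We also show that it is asymptotically equal to the logarithm of the number of sparse paving $q$-matroids, uniformly in all three parameters. This answers a question of Jany, Jurrius and Pendavingh and confirms their prediction for $n=2r$. The proof describes a $q$-matroid partly by its hyperplanes and partly by its circuits, and rests on a property of bases that has no classical counterpart. We deduce that almost all $q$-matroids on $\Fq^n$ have rank $\lfloor n/2\rfloor$ or $\lceil n/2\rceil$ and only scalar automorphisms.
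\end{abstract}

\maketitle

\section{Introduction}

A $q$-matroid is a finite-dimensional vector space whose subspaces carry a bounded, increasing and submodular rank function. The notion appears in the thesis of Crapo \cite{Cra64} and was developed in \cite{JP18} in connection with rank-metric codes. Byrne, Ceria and Jurrius \cite{BCJ22} established a system of \emph{cryptomorphisms}, by which a $q$-matroid may equally be specified through its closure, flats, hyperplanes or circuits, and described how duality acts on these. In this article we use that freedom of description to count $q$-matroids.

The enumeration of classical matroids has a long history. The known lower bounds, starting with \cite{Knu74}, count \emph{sparse paving} matroids, which correspond to constant weight codes of minimum distance four. In \cite{BPP15} the logarithm of the number of matroids on $n$ elements was determined up to a factor $2+o(1)$, and in \cite{PP15} it was shown to be asymptotically the same as for sparse paving matroids. For small rank, see \cite{HPP22,BF26,Lee26}.

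Write $m_q(r,n)$, $p_q(r,n)$ and $s_q(r,n)$ for the numbers of all, of paving and of sparse paving $q$-matroids of rank $r$ on $\Fq^n$. Ranks $0$ and $1$ are easy to count, so by duality we may take $2\le r\le n/2$. Put $Q=q^{(r-1)(n-r)}$. Degen and K\"uhne \cite{DK24} observed that $\log_2 s_q(r,n)\ge Q$. Jany, Jurrius and Pendavingh \cite{JJP26} proved that $\ln m_q(r,n)=O(Q\,n\ln q)$. In \cite[Section 5]{JJP26} they ask which of these bounds is closer to the truth in each of three regimes:
\begin{itemize}
\item[(a)] $q$ and $r$ are fixed and $n\to\infty$;
\item[(b)] $q$ is fixed and $n=2r\to\infty$;
\item[(c)] $r$ and $n$ are fixed and $q\to\infty$.
\end{itemize}
In regime (a) they conjecture that the upper bound is the right one. This now follows from Lee's count of hypergraph matchings of fixed uniformity \cite[Remark 2.9]{Lee26}. In regime (b), which governs the total number of $q$-matroids, they predict that $\ln s_q(r,n)$ and $\ln m_q(r,n)$ grow at the same rate. To our knowledge, regimes (b) and (c) have remained open.

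We answer the question in all regimes at once. We show that $\ln m_q(r,n)\sim\ln s_q(r,n)$ whenever $q^n\to\infty$ (Theorem \ref{th:main}), and that
\[
\ln m_q(r,n)=\Theta\left(q^{(r-1)(n-r)}\Big(1+\frac{(n\ln q)^2}{q^{r-1}+n\ln q}\Big)\right)
\]
with absolute constants (Corollary \ref{cor:order}). Thus in (b) and (c), unlike (a), it is the lower bound that has the right order. Table \ref{table} gives more precise statements. In it, $k=(q^r-1)/(q-1)$, the number $L$ is close to $(n-r)\ln q$, and $B$ is the packing bound of Definition \ref{def:par}. The latter lies between $Q$ and $\kappa_qQ$, where
\[
\kappa_q:=\prod_{i\ge2}(1-q^{-i})^{-1}<1.74 .
\]

\begin{table}[ht]
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|l|l|}
\hline
\textbf{Range} & \textbf{Estimate} & \textbf{Reference}\\ \hline
$q^{r-1}/(n\ln q)^2\to0$ & $\ln m_q(r,n)\sim B\big(L-k+ke^{-L/k}\big)$ & Cor.~\ref{cor:ranges}\\ \hline
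$q^{r-1}/(n\ln q)^2\to\infty$ & $Q\le\log_2m_q(r,n)\le(\kappa_q+o(1))Q$ & Cor.~\ref{cor:ranges}\\ \hline
$r,n$ fixed, $q\to\infty$ & $\log_2m_q(r,n)\sim Q$ & Cor.~\ref{cor:JJP}\\ \hline
$q$ fixed, almost all $(r,n)$ & $\log_2m_q(r,n)\sim$ size of an optimal code & Thm.~\ref{th:most}\\ \hline
\end{tabular}
\medskip
\caption{The Number of $q$-Matroids.}\label{table}
\end{table}

The comparison of $m_q(r,n)$ with $s_q(r,n)$ is where the cryptomorphisms enter. A subspace of dimension $r$ fails to be a basis because it contains a smaller circuit, because it lies in a larger hyperplane, or because it is itself both a circuit and a hyperplane. Setting the last kind apart follows the classical approach of \cite{PP15,PP18}. The new ingredient is that in \emph{every} $q$-matroid more than a quarter of the subspaces of the appropriate dimension are bases. It follows that large hyperplanes are always rare, and by the duality between hyperplanes and circuits, so are small circuits. Both can then simply be listed.

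It remains to count sparse paving $q$-matroids, which are matchings in a hypergraph of unbounded uniformity. For the upper bound we use the algorithm of Kleitman and Winston \cite{KW82}, which was applied to matroids in \cite{BPP15}. For the lower bound we use the R\"odl nibble \cite{Rod85}. We analyse both closely enough for the two bounds to meet.

Section \ref{sec:prelim} recalls the facts on $q$-matroids that we need, and Section \ref{sec:family} describes the sparse paving ones. In Section \ref{sec:hc} we reduce the general count to the sparse paving count. Sections \ref{sec:cont} and \ref{sec:nibble} contain the upper and lower bounds for matchings, which are combined in Section \ref{sec:main}. In Section \ref{sec:codes} we relate the leading constant to optimal subspace codes. Section \ref{sec:typical} treats the rank and the automorphisms of a typical $q$-matroid.

\section{Preliminaries}\label{sec:prelim}

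Let $E=\Fq^n$ and let $\kL(E)$ be its lattice of subspaces. A subspace of dimension $d$ is called a $d$-space, and $U^\perp$ is the orthogonal complement of $U$ for the dot product.

\begin{Definition}
A \textbf{$q$-matroid} is a pair $M=(E,\rho)$, where $\rho:\kL(E)\to\mathbb Z$ satisfies, for all $U,V\in\kL(E)$:
\begin{itemize}
\item[(R1)] $0\le\rho(U)\le\dim U$.
\item[(R2)] If $U\subseteq V$ then $\rho(U)\le\rho(V)$.
\item[(R3)] $\rho(U+V)+\rho(U\cap V)\le\rho(U)+\rho(V)$.
\end{itemize}
Its \textbf{rank} is $\rho(E)$. Its \textbf{dual} $M^*$ has rank function $\rho^*(U)=\dim U-\rho(E)+\rho(U^\perp)$.
\end{Definition}

\begin{Definition}
A subspace $U$ is \textbf{independent} if $\rho(U)=\dim U$, and \textbf{dependent} otherwise. A \textbf{basis} is an independent space of dimension $\rho(E)$, and a \textbf{circuit} is a minimal dependent space. The \textbf{closure} $\cl(U)$ is the sum of the $1$-spaces $x$ with $\rho(U+x)=\rho(U)$. A \textbf{flat} is a subspace equal to its closure, and a \textbf{hyperplane} is a flat of rank $\rho(E)-1$.
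\end{Definition}

The restriction $M|U$ and the contraction $M/U$ are the $q$-matroids on $U$ and $E/U$ with rank functions $V\mapsto\rho(V)$ and $V/U\mapsto\rho(V)-\rho(U)$. We use the following results from \cite{JP18} and \cite[Sections 4, 6--8 and 11]{BCJ22}.

\begin{Theorem}\label{th:crypto}
An integer-valued function $\rho$ on $\kL(E)$ is the rank function of a $q$-matroid if and only if the following hold for all subspaces $U$ and all $1$-spaces $x,y$.
\begin{itemize}
\item[(R1')] $\rho(\{0\})=0$.
\item[(R2')] $\rho(U)\le\rho(U+x)\le\rho(U)+1$.
\item[(R3')] If $\rho(U)=\rho(U+x)=\rho(U+y)$ then $\rho(U+x+y)=\rho(U)$.
\end{itemize}
Moreover, every $q$-matroid $M=(E,\rho)$ of rank $r$ has the following properties.
\begin{enumerate}
\item $M$ is determined by its bases, and also by its hyperplanes.
\item $\cl(U)$ is the smallest flat containing $U$, and $\rho(\cl(U))=\rho(U)$.
\item $\rho(U)<r$ if and only if $U$ lies in a hyperplane.
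\item $M^*$ is a $q$-matroid of rank $n-r$ and $M^{**}=M$. A subspace $C$ is a circuit of $M$ if and only if $C^\perp$ is a hyperplane of $M^*$.
\end{enumerate}
\end{Theorem}

We write $\qb ab$ for the number of $b$-spaces of $\Fq^a$, and $[a]=\qb a1$. Since $\prod_{i\ge1}(1-q^{-i})>1/4$, we have
\begin{equation}\label{eq:gauss}
q^{b(a-b)}\le\qb ab\le4q^{b(a-b)} .
\end{equation}
For real numbers $0<t\le a$, the number of subsets of size at most $t$ in a set of size at most $a$ is at most
\begin{equation}\label{eq:binom}
(a/t)^t(1+t/a)^a\le(ea/t)^t .
\end{equation}

\begin{Definition}\label{def:par}
For $2\le r\le n/2$ we put
\[
k:=[r],\qquad D:=[n-r+1],\qquad B:=\frac1k\qb n{r-1}=\frac1D\qb nr,\qquad Q:=q^{(r-1)(n-r)} .
\]
From $k$ and $D$ we derive
\[
L:=\ln D,\qquad\theta:=\min\{1,L/k\},\qquad\psi:=L-k+ke^{-L/k}.
\]
\end{Definition}

As $B=\prod_{i=2}^r(q^{n-r+i}-1)/(q^i-1)$, these parameters satisfy
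\begin{equation}\label{eq:par}
Q\le B\le\kappa_qQ,\qquad q^{r-1}\le k\le2q^{r-1},\qquad k\le D\le2B,\qquad\tfrac12n\ln q\le L\le n\ln q .
\end{equation}
The constants in $O(\cdot)$ and $\Theta(\cdot)$ are always absolute. Unless another limit is specified, $o(1)$ refers to $q^n\to\infty$, equivalently $D\to\infty$, and is uniform in $r$.

\begin{Lemma}\label{lem:psi}
For any positive $k$ and $L$ we have
\[
\psi=\int_{e^{-L/k}}^1(L+k\ln u)\,du\qquad\text{and}\qquad
\frac{\theta L}3\le\frac{L^2}{2k+L}\le\psi\le\min\Big\{L,\frac{L^2}{2k}\Big\}\le\frac{2L^2}{2k+L}.
\]
\end{Lemma}

\begin{proof}
The integral is evaluated directly. With $x=L/k$ we have $\psi=k(x-1+e^{-x})$, and $x-1+e^{-x}\le\min\{x,x^2/2\}$. Also $(2+x)(x-1+e^{-x})-x^2=x-2+(2+x)e^{-x}$ vanishes at $0$ and has derivative $1-(1+x)e^{-x}\ge0$. This proves the two inner inequalities. The outer ones follow from $2k+L\le3\max\{k,L\}$ and $2k+L\le2\max\{2k,L\}$.
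\end{proof}

\section{The Family of Sparse Paving $q$-Matroids}\label{sec:family}

The results of this section are known \cite{GJ22,SKK08,DK24}. We include their short proofs. Let $2\le r\le n/2$.

\begin{Definition}
Two $r$-spaces of $E$ are \textbf{adjacent}, or \textbf{neighbours}, if they meet in dimension $r-1$. A \textbf{code} is a set of pairwise non-adjacent $r$-spaces, and $A_q(r,n)$ is the largest size of a code. A $q$-matroid of rank $r$ is \textbf{paving} if it has no circuit of dimension less than $r$. It is \textbf{sparse paving} if moreover its circuits of dimension $r$ form a code.
\end{Definition}

In the language of coding theory, our codes are the constant dimension codes of subspace distance at least four.

\begin{Lemma}\label{lem:codes}
The number of codes is $s_q(r,n)$.
\end{Lemma}

\begin{proof}
In a sparse paving $q$-matroid the $r$-spaces that are not bases form a code, and this code determines the $q$-matroid. Conversely, given a code $K$, put $\rho(U)=r-1$ for $U\in K$ and $\rho(U)=\min\{\dim U,r\}$ otherwise. Then (R1') and (R2') hold. In (R3') we may assume that $\rho(U)<r$ and that $U$, $U+x$, $U+y$ are distinct. But then $U+x$ and $U+y$ are adjacent members of $K$, which is impossible. So $\rho$ defines a sparse paving $q$-matroid whose dependent $r$-spaces are the members of $K$.
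\end{proof}

\begin{Lemma}\label{lem:A}
We have $Q\le A_q(r,n)\le B$ and $\log_2s_q(r,n)\ge A_q(r,n)$.
\end{Lemma}

\begin{proof}
Each member of a code contains $k$ of the $kB$ spaces of dimension $r-1$, and no two members share one. This gives the upper bound. For the lower bound, write $E=\Fq^r\oplus\mathbb F_{q^{n-r}}$ and choose $\alpha_1,\dots,\alpha_r\in\mathbb F_{q^{n-r}}$ linearly independent over $\Fq$. There are $Q$ linear maps $f:\Fq^r\to\mathbb F_{q^{n-r}}$ with $\sum_i\alpha_if(e_i)=0$. They form a vector space, and none has rank one. Hence their graphs form a code. Finally, every subset of a code is a code.
\end{proof}

Only the following features of the subspace lattice are needed to count codes.

\begin{Definition}
Let $2\le k\le D\le2B$, with $k$ and $D$ integers. A \textbf{$(k,D,B)$-system} is a family $\kG$ of $k$-subsets, called \textbf{edges}, of a set of $kB$ \textbf{vertices}, such that each vertex lies in exactly $D$ edges and any two edges share at most one vertex. A \textbf{matching} is a set of pairwise disjoint edges. We write $Z(\kG)$ for the number of matchings, and define $L,\theta,\psi$ as in Definition \ref{def:par}. Note that $|\kG|=DB$.
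\end{Definition}

\begin{Example}\label{ex:system}
Take the $(r-1)$-spaces of $E$ as vertices, and identify each $r$-space with the set of its $(r-1)$-spaces. By \eqref{eq:par} this is a $(k,D,B)$-system $\kG$ with the parameters of Definition \ref{def:par}. Its matchings are the codes, so $Z(\kG)=s_q(r,n)$.
\end{Example}

\section{Hyperplanes and Circuits}\label{sec:hc}

We now show that a $q$-matroid is a code together with a small amount of further information.

\begin{Definition}
Let $M$ have rank $r$. A hyperplane of $M$ is \textbf{large} if its dimension exceeds $r$, and a circuit is \textbf{small} if its dimension is less than $r$. We write $K(M)$ for the set of $r$-spaces that are both circuits and hyperplanes.
\end{Definition}

\begin{Lemma}\label{lem:describe}
The set $K(M)$ is a code. A $q$-matroid $M$ of given rank is determined by $K(M)$, its large hyperplanes and its small circuits.
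\end{Lemma}

\begin{proof}
If $X,X'\in K(M)$ were adjacent, then $X\cap X'$ would be independent of rank $r-1$, and its closure would equal both $X$ and $X'$.

Let $X$ be an $r$-space that is not a basis. Then $C\subseteq X\subseteq H$ for some circuit $C$ and some hyperplane $H$. So $X$ contains a small circuit, or lies in a large hyperplane, or belongs to $K(M)$. Conversely, an $r$-space with one of these three properties is not a basis. The three families therefore determine the bases, and hence $M$.
\end{proof}

\begin{Lemma}\label{lem:dense}
A $q$-matroid of rank $t$ on a $d$-space has at least $\frac14\qb dt$ bases.
\end{Lemma}

\begin{proof}
We choose vectors $v_1,\dots,v_t$ in turn. Suppose that $v_1,\dots,v_i$ span an independent $i$-space $I$, where $i<t$. Then $\cl(I)$ has rank $i$, so by (R2') it has codimension at least $t-i$. There are thus at least $q^d(1-q^{i-t})$ vectors $v_{i+1}\notin\cl(I)$, and for each of them $I+\langle v_{i+1}\rangle$ is independent. In total, more than $q^{dt}/4$ of all $t$-tuples span a basis. Every $t$-space is spanned by the same number of $t$-tuples, and the result follows.
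\end{proof}

\begin{Lemma}\label{lem:few}
Let $M$ have rank $r\ge1$ and let $r-1\le d<n$. Then $M$ has at most $4\qb n{r-1}\big/\qb d{r-1}$ hyperplanes of dimension $d$.
\end{Lemma}

\begin{proof}
If $H$ is such a hyperplane, then $M|H$ has rank $r-1$, so it has at least $\frac14\qb d{r-1}$ bases. Each of these is an $(r-1)$-space whose closure in $M$ is $H$. Distinct hyperplanes therefore account for disjoint sets of $(r-1)$-spaces.
\end{proof}

\begin{Remark}
Lemma \ref{lem:dense} fails for classical matroids, which may have a single basis. The difference is that a flat of corank $i$ may omit only $i$ elements of a set, whereas it contains at most a fraction $q^{-i}$ of a vector space.
\end{Remark}

\begin{Theorem}\label{th:compare}
Let $2\le r\le n/2$ and put
\[
R:=192\,q^{(r-1)(n-r-1)}\,n\ln q .
\]
For each code $K$ there are at most $e^R$ $q$-matroids $M$ of rank $r$ on $E$ with $K(M)=K$.
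\end{Theorem}

\begin{proof}
We first bound the number of possible families of large hyperplanes, assuming only that $2\le r\le n-2$. Let $1\le j\le n-r-1$. By Lemma \ref{lem:few} and \eqref{eq:gauss}, the number of hyperplanes of dimension $r+j$ is at most
\[
t_j:=4\qb n{r-1}\Big/\qb{r+j}{r-1}\le16\,q^{(r-1)(n-r-j)}\le16\cdot2^{1-j}q^{(r-1)(n-r-1)} .
\]
Counting nested pairs of subspaces gives $\qb n{r+j}\big/t_j=\frac14\qb{n-r+1}{j+1}$, which lies between $1$ and $\frac14q^{n(j+1)}$. By \eqref{eq:binom}, there are at most $q^{n(j+1)t_j}$ possibilities for the set of hyperplanes of dimension $r+j$. Since $\sum_{j\ge1}(j+1)2^{1-j}=6$, there are at most $e^{R/2}$ possibilities for the family of all large hyperplanes.

By Theorem \ref{th:crypto}(4), the small circuits of $M$ are the orthogonal complements of the large hyperplanes of $M^*$. The number $R$ is unchanged when $r$ is replaced by $n-r$. So there are also at most $e^{R/2}$ possibilities for the family of small circuits. Now apply Lemma \ref{lem:describe}.
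\end{proof}

\begin{Corollary}\label{cor:compare}
We have $0\le\ln m_q(r,n)-\ln s_q(r,n)\le R\le768\,BL/k$.
\end{Corollary}

\begin{proof}
Use Lemma \ref{lem:codes} and Theorem \ref{th:compare}, and apply \eqref{eq:par} to $R=192\,Qq^{1-r}n\ln q$.
\end{proof}

\section{Matchings and Containers}\label{sec:cont}

In this section and the next, $\kG$ is a $(k,D,B)$-system and $D$ exceeds a sufficiently large absolute constant. For $F\subseteq\kG$, the \textbf{degree} $d_F(y)$ of a vertex $y$ is the number of edges of $F$ containing it. We aim to cover all matchings by few sets of size close to $B$.

\begin{Lemma}\label{lem:degree}
Let $F\subseteq\kG$ be non-empty and cover at most $kb$ vertices. Then some edge of $F$ meets at least $k(|F|-b)/b$ other edges of $F$.
\end{Lemma}

\begin{proof}
An edge $X\in F$ meets exactly $\sum_{y\in X}d_F(y)-k$ others. By the Cauchy--Schwarz inequality,
\[
\sum_{X\in F}\sum_{y\in X}d_F(y)=\sum_yd_F(y)^2\ge\frac{(k|F|)^2}{kb}.
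\]
The result follows by averaging over $X$.
\end{proof}

\begin{Theorem}\label{th:containers}
There is a collection of at most
\[
\exp\Big(B\psi+O\Big(\frac{\ln L}L\Big)B(1+\psi)\Big)
\]
subsets of $\kG$, each of size at most $(1+1/L)B$, such that every matching is contained in one of them.
\end{Theorem}

We call these subsets \textbf{containers}.

\begin{proof}
Fix an ordering of $\kG$. Given a matching $K$, we start with $S=\emptyset$ and $F=\kG$, and throughout we write $b=B-|S|$ and $u=|F|-b$. As long as $u>B/L$, we let $X$ be the first edge of $F$ that meets the largest number of edges of $F$, and do the following.
\begin{itemize}
\item If $X\notin K$, we remove $X$ from $F$.
\item If $X\in K$, we \emph{select} $X$: we add it to $S$, and remove from $F$ both $X$ and all edges meeting it.
\end{itemize}
At all times $S\subseteq K\subseteq S\cup F$. At the end $|S\cup F|=B+u\le(1+1/L)B$, and we take $S\cup F$ as the container of $K$. We must count the possible runs of this procedure.

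The edges of $F$ avoid those of $S$, so they cover at most $kb$ vertices. Before each step $F$ is non-empty, and so $b\ge1$. By Lemma \ref{lem:degree}, a selection replaces $u$ by at most $u(1-k/b)\le u(1-1/b)^k$. The other steps decrease $u$. Since initially $u\le DB$, it follows that
\begin{equation}\label{eq:u}
u\le DB(1-i/B)^k\qquad\text{whenever }|S|=i .
\end{equation}

Suppose that $s$ selections are made. For $0\le i<s$, let $f_i$ be the size of $F$ just before selection number $i+1$, and put $\Phi=\{f_0,\dots,f_{s-1}\}$. As $|F|$ decreases at each step, a step is a selection exactly when $|F|\in\Phi$. So $\Phi$ determines the run. We note three properties of $\Phi$.

First, $\Phi$ is a subset of the set $I$ of integers in $(B/L,DB]$, and $\sum_{f\in I}1/f\le1+\ln(DL)\le2L$.

Second, for $i<s$ the inequality \eqref{eq:u} gives $De^{-ki/B}>1/L$, so $i<2BL/k$. As $k\le2B$, this yields $s\le3BL/k$. Also $s\le B$, since $S$ is a matching. Hence $|\Phi|\le3\theta B$.

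Third, before each step we have $|F|=u+b\le2Lu$, so $f_i\le2LB\cdot D(1-i/B)^k$. The function $x\mapsto\max\{0,L+k\ln(1-x/B)\}$ is non-increasing on $[0,B)$, and its integral is $B\psi$ by Lemma \ref{lem:psi}. The sum of its values at $0,\dots,s-1$ is thus at most $L+B\psi$. Therefore
\[
1\le e^{L+B\psi}\prod_{f\in\Phi}\frac{2LB}f .
\]

Put $\lambda=\theta/L^2\le1$. We multiply the right-hand side by $\lambda^{|\Phi|-3\theta B}\ge1$ and sum over all sets $\Phi$ that occur. This shows that their number is at most
\[
e^{L+B\psi}\lambda^{-3\theta B}\prod_{f\in I}\Big(1+\frac{2\lambda LB}f\Big)
\le\exp\Big(B\psi+L+3\theta B\ln\frac{L^2}\theta+4\theta B\Big).
\]
Finally, $\theta\ln(1/\theta)\le\theta\ln L+1/L$, while $\theta\le3\psi/L$ by Lemma \ref{lem:psi}, and $L=O(B/L)$ because $B\ge e^L/2$. The stated bound follows.
\end{proof}

Counting all subsets of all containers gives the following.

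\begin{Corollary}\label{cor:upper}
We have $\ln Z(\kG)\le\big(1+O(\frac{\ln L}L)\big)B(\psi+\ln2)$.
\end{Corollary}

\section{Matchings and the Nibble}\label{sec:nibble}

We next show that the term $B\psi$ in Corollary \ref{cor:upper} is attained. The nibble has been used before to count matchings of fixed uniformity, for instance in \cite{AK99}, and we borrow from \cite{AKS97} the device of discarding vertices so that all survive with equal probability. Here $k$ may grow with $D$, and the matchings we construct may cover only a vanishing fraction of the vertices.

Throughout this section we assume that $k\le L^3$, and we put
\[
\sigma:=1-\frac1{Lk},\qquad\delta:=L^{-3}.
\]
Note that $\frac12\le\sigma^k\le e^{-1/L}$.

\begin{Lemma}\label{lem:round}
Let $\Delta\ge L^{20}$, let $p=1/(Lk\Delta)$, and let $F\subseteq\kG$ have all degrees at most $\Delta$. There are a random matching $J\subseteq F$ and a random family $F'\subseteq F$, whose edges avoid those of $J$, with the following properties.
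\begin{enumerate}
\item $\PP(J=J_0)\le p^{|J_0|}$ for every $J_0$, and $\EE|J|\ge(1-1/L)p|F|$.
\item All degrees in $F'$ are at most $(1+\delta)\sigma^{k-1}\Delta$, and $\EE|F'|\ge(1-\delta)\sigma^k|F|$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Mark the edges of $F$ independently with probability $p$. Let $J$ consist of the marked edges that meet no other marked edge. An edge belongs to $J$ with probability at least $p(1-k\Delta p)$, and $J=J_0$ requires all edges of $J_0$ to be marked. This proves (1).

A vertex $y$ lies in no marked edge with probability $(1-p)^{d_F(y)}\ge1-p\Delta=\sigma$. Toss a further independent coin for each $y$, with success probability $\sigma(1-p)^{-d_F(y)}$. Say that $y$ \emph{survives} if it lies in no marked edge and its coin succeeds. All vertices of a set $U$ survive with probability $\sigma^{|U|}(1-p)^{-w}$, where
\[
w=\sum_{X\in F}\max\{0,|X\cap U|-1\}\le\sum_{X\in F}\binom{|X\cap U|}2\le\binom{|U|}2 .
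\]
For $|U|\le2k$ we have $pw\le2k/(L\Delta)$, and therefore
\begin{equation}\label{eq:survive}
\sigma^{|U|}\le\PP(\text{all of $U$ survives})\le\sigma^{|U|}(1+k/\Delta).
\end{equation}

Fix a vertex $y$ and put $d=d_F(y)$ and $\tau=\sigma^{k-1}$. Let $d'$ count the edges $X\in F$ through $y$ for which all of $X\setminus\{y\}$ survives. The sets $X\setminus\{y\}$ are pairwise disjoint. So \eqref{eq:survive} gives $\EE d'\ge d\tau$ and $\EE d'^2\le d+d^2\tau^2(1+k/\Delta)$, whence
\[
\EE(d'-d\tau)^2\le d+d^2k/\Delta\le2k\Delta .
\]
Call $y$ \emph{heavy} if $d'>(1+\delta)\tau\Delta$. In that case $d'-d\tau>\delta\Delta/2$, so by Markov's inequality $y$ is heavy with probability at most $8k/(\delta^2\Delta)$.

Let $F'$ consist of the edges of $F$ whose vertices all survive and are not heavy. The bound on the degrees holds by construction. An edge of $F$ lies in $F'$ with probability at least
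\[
\sigma^k-\frac{8k^2}{\delta^2\Delta}\ge\sigma^k-8L^{-8}\ge(1-\delta)\sigma^k .
\]
This proves (2).
\end{proof}

\begin{Theorem}\label{th:lower}
If $k\le L^3$, then $\ln Z(\kG)\ge\big(1-O(\frac{\ln L}L)\big)B\psi$.
\end{Theorem}

\begin{proof}
Let $T$ be the least integer with $D\sigma^{kT}<L^{20}$. Then $T\ge1$. Since $De^{-(T-1)/L}\ge L^{20}\ge e$, we also have $T\le L^2$. Put
\[
\Delta_i=D(1+\delta)^i\sigma^{(k-1)i},\qquad p_i=\frac1{Lk\Delta_i}.
\]
For $0\le i<T$ we have $\Delta_i\ge D\sigma^{ki}\ge L^{20}$ and $1/(p_iT)\ge\Delta_i/L>1$.

For $F\subseteq\kG$ and $0\le t\le T$, let $W_t(F)=\sum_K(t/T)^{|K|}$, where the sum is over all matchings $K\subseteq F$. Then $W_0(F)=1$ and $W_T(\kG)=Z(\kG)$, and $W_t$ is increasing in $F$. By the binomial theorem,
\begin{equation}\label{eq:W}
W_{t+1}(F)=\sum_{J_0}T^{-|J_0|}\,W_t(F_{J_0}),
\end{equation}
where $J_0$ runs over the matchings in $F$, and $F_{J_0}$ is the set of edges of $F$ that avoid those of $J_0$.

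Define non-negative numbers by $w_T=0$ and
\[
w_i=(1-1/L)\,p_i\ln(\Delta_i/L)+(1-\delta)\sigma^kw_{i+1}\qquad(0\le i<T).
\]
We claim that $\ln W_{T-i}(F)\ge w_i|F|$ whenever all degrees in $F$ are at most $\Delta_i$. This is clear for $i=T$. Let $i<T$, assume the claim for $i+1$, and take $J$ and $F'$ from Lemma \ref{lem:round} with $\Delta=\Delta_i$. By \eqref{eq:W} and part (1) of that lemma,
\[
W_{T-i}(F)\ge\EE\big[(p_iT)^{-|J|}\,W_{T-i-1}(F')\big].
\]
All degrees in $F'$ are at most $\Delta_{i+1}$. So Jensen's inequality gives
\[
\ln W_{T-i}(F)\ge\ln(\Delta_i/L)\,\EE|J|+w_{i+1}\,\EE|F'|\ge w_i|F|,
\]
which proves the claim.

We apply the claim with $i=0$ and $F=\kG$. Since $\sigma^i/(Lk)=\sigma^i-\sigma^{i+1}$, we obtain
\begin{align*}
\ln Z(\kG)\ge w_0DB&=\Big(1-\frac1L\Big)B\sum_{i=0}^{T-1}\Big(\frac{1-\delta}{1+\delta}\Big)^i(\sigma^i-\sigma^{i+1})\ln\frac{\Delta_i}L\\
&\ge\Big(1-\frac3L\Big)B\int_{\sigma^T}^1(L+k\ln u-\ln L)\,du .
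\end{align*}
Here we used $2\delta T\le2/L$, and $\ln\Delta_i\ge L+k\ln u$ for $u\le\sigma^i$. Let $u_0=e^{-L/k}$. As $1\le D\sigma^{kT}<L^{20}$, we have $u_0\le\sigma^T$, and $L+k\ln u\le20\ln L$ on $[u_0,\sigma^T]$. By Lemma \ref{lem:psi}, the last integral is therefore at least $\psi-20(1-u_0)\ln L$. Since $1-u_0\le\theta\le3\psi/L$, the result follows.
\end{proof}

\section{The Number of $q$-Matroids}\label{sec:main}

We return to the parameters of Definition \ref{def:par}. When $k$ stays bounded, the error in Corollary \ref{cor:compare} is not negligible. In that case we use the entropy bound of \cite[Section 4.2]{JJP26}. The following weaker form is enough, and we prove it along the same lines.

\begin{Proposition}\label{prop:entropy}
We have $\ln m_q(r,n)\le B(L+O(q))$.
\end{Proposition}

\begin{proof}
Put $t=n-r+2$, so that $D=[t-1]$. The hyperplanes of a $q$-matroid of rank $2$ on $\Fq^t$ contain $\Lambda=\cl(\{0\})$, and their images partition the $1$-spaces of $\Fq^t/\Lambda$. There are at most $q^{t^2}$ choices for $\Lambda$. Order the $1$-spaces of the quotient, and list the parts by always taking the one through the first uncovered $1$-space. There are at most $2^{[t]}$ possibilities for the sequence of their sizes. A part of dimension $j+1$ can then be chosen in at most $D^j$ ways, and it covers $[j+1]\ge j[2]$ of the $1$-spaces. Hence
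\[
\ln\big(m_q(2,t)+1\big)\le\frac{[t]}{[2]}L+O([t]).
\]

Shearer's product theorem \cite{CGFS86} states that if subsets $\Omega_i$ of a finite set cover each element at least $h$ times, then any family $\mathcal S$ of subsets satisfies $|\mathcal S|^h\le\prod_i|\{S\cap\Omega_i:S\in\mathcal S\}|$. Let $\mathcal S$ consist of the sets of bases of all $q$-matroids of rank $r$ on $E$. For each $(r-2)$-space $U$, let $\Omega_U$ be the set of $r$-spaces containing $U$. If $U$ is dependent in $M$, then no basis of $M$ lies in $\Omega_U$. Otherwise the bases in $\Omega_U$ correspond to those of $M/U$, which has rank $2$. Therefore
\[
\ln m_q(r,n)\le\frac{\qb n{r-2}}{\qb r2}\ln\big(m_q(2,t)+1\big),\qquad\text{where}\quad
\frac{\qb n{r-2}}{\qb r2}=\frac{\qb nr}{\qb t2}=\frac{B\,[2]}{[t]} .\qedhere
\]
\end{proof}

\begin{Theorem}\label{th:main}
As $q^n\to\infty$, the following hold uniformly for $2\le r\le n/2$.
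\begin{enumerate}
\item $\ln m_q(r,n)\sim\ln p_q(r,n)\sim\ln s_q(r,n)$.
\item $\max\{A_q(r,n)\ln2,\ (1-o(1))B\psi\}\le\ln s_q(r,n)\le\ln m_q(r,n)\le(1+o(1))B(\psi+\ln2)$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Lemma \ref{lem:A} gives $\ln s_q(r,n)\ge A_q(r,n)\ln2$. If $k\le L^3$, then $\ln s_q(r,n)\ge(1-o(1))B\psi$ by Example \ref{ex:system} and Theorem \ref{th:lower}. If $k>L^3$, then $\psi\le1/(2L)$, and the same inequality follows from $A_q(r,n)\ge B/2$. This proves the lower bound in (2).

For (1), recall that $s_q(r,n)\le p_q(r,n)\le m_q(r,n)$. Any sequence of triples $(q,r,n)$ with $q^n\to\infty$ has a subsequence along which either $k\to\infty$, or $q$ and $r$ are constant. So it suffices to treat these two cases. In the first, Corollary \ref{cor:compare} and Lemma \ref{lem:psi} give
\[
\frac{\ln m_q(r,n)}{\ln s_q(r,n)}-1=O\Big(\frac L{k\psi}\Big)=O\Big(\frac{2k+L}{kL}\Big)=o(1).
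\]
In the second, $\psi\sim L$, and we compare the lower bound in (2) with Proposition \ref{prop:entropy}.

The upper bound in (2) now follows from (1) and Corollary \ref{cor:upper}.
\end{proof}

\begin{Corollary}\label{cor:order}
For all prime powers $q$ and all $2\le r\le n/2$, each of $\ln s_q(r,n)$, $\ln p_q(r,n)$ and $\ln m_q(r,n)$ is
\[
\Theta\left(q^{(r-1)(n-r)}\Big(1+\frac{(n\ln q)^2}{q^{r-1}+n\ln q}\Big)\right).
\]
\end{Corollary}

\begin{proof}
By Theorem \ref{th:main}, each of them is $\Theta(B(1+\psi))$ once $q^n$ is large. Only finitely many triples remain, and for these the logarithms are positive. Now use \eqref{eq:par} and Lemma \ref{lem:psi}.
\end{proof}

\begin{Corollary}\label{cor:ranges}
Let $q,r,n$ vary with $2\le r\le n/2$.
\begin{enumerate}
\item If $q^{r-1}/(n\ln q)^2\to0$, then $\ln m_q(r,n)\sim B\big(L-k+ke^{-L/k}\big)$.
\item If $q^{r-1}/(n\ln q)^2\to\infty$, then $Q\le\log_2m_q(r,n)\le(1+o(1))B\le(\kappa_q+o(1))Q$.
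\end{enumerate}
\end{Corollary}

\begin{proof}
In both cases $q^n\to\infty$. By Lemma \ref{lem:psi}, we have $\psi\to\infty$ in the first case and $\psi\to0$ in the second. Apply Theorem \ref{th:main}(2).
\end{proof}

We record separately the answers in regimes (b) and (c) of the introduction.

\begin{Corollary}\label{cor:JJP}
\leavevmode
\begin{enumerate}
\item For fixed $q$ and $r\to\infty$,
\[
q^{r(r-1)}\le\log_2s_q(r,2r)\le\log_2m_q(r,2r)\le(\kappa_q+o(1))\,q^{r(r-1)} .
\]
Moreover, for all $r\ge2$,
\[
1\le\frac{\ln m_q(r,2r)}{\ln s_q(r,2r)}\le1+\frac{384\,r\log_2q}{q^{r-1}} .
\]
\item For fixed $2\le r\le n/2$ and $q\to\infty$, we have $\log_2m_q(r,n)\sim q^{(r-1)(n-r)}$.
\end{enumerate}
\end{Corollary}

\begin{proof}
Corollary \ref{cor:ranges}(2) applies in both regimes, and $\kappa_q\to1$ as $q\to\infty$. By Lemma \ref{lem:A} and Corollary \ref{cor:compare}, the ratio in (1) is at most $1+R/(Q\ln2)$.
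\end{proof}

\section{$q$-Matroids and Optimal Codes}\label{sec:codes}

For fixed $q$, Corollary \ref{cor:ranges}(2) leaves a factor $\kappa_q$ undetermined. The same factor separates the bounds on $A_q(r,n)$ in Lemma \ref{lem:A}. We show here that for almost all parameters the two problems have the same answer. The idea of getting round an unknown extremal function by giving up some parameter values also appears in \cite{BLS17}.

Fix $q$ and the corank $c=n-r$, so that $D=[c+1]$ and $L$ are fixed. For $2\le r\le c$, put
\[
a(r):=D\,A_q(r,r+c)\Big/\qb{r+c}r .
\]
Thus $A_q(r,n)=a(r)B$, and $\frac12\le a(r)\le1$. The next lemma extends the Johnson bound for subspace codes \cite{EV11} to families with few adjacencies.

\begin{Lemma}\label{lem:johnson}
Let $1\le j\le r-2$, and let $F$ be a set of $r$-spaces, each with at most $\Delta$ neighbours in $F$. Then $(1-\Delta q^{-j})|F|\le a(r-j)B$. In particular, $a(r)\le a(r-1)$ for $r\ge3$.
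\end{Lemma}

\begin{proof}
We count the pairs $(X,U)$, where $X\in F$ and $U$ is a $j$-space of $X$ that lies in no neighbour of $X$ in $F$. Each neighbour excludes $\qb{r-1}j\le q^{-j}\qb rj$ choices of $U$. So there are at least $(1-\Delta q^{-j})\qb rj|F|$ pairs. For fixed $U$, the spaces $X/U$ that occur form a code in $E/U$. So there are at most $\qb njA_q(r-j,n-j)$ pairs. The inequality follows from $\qb nj\big/\qb rj=\qb nr\big/\qb{n-j}{r-j}$. For the last statement, let $F$ be an optimal code and take $\Delta=0$ and $j=1$.
\end{proof}

\begin{Lemma}\label{lem:second}
There are absolute constants $\eta_j$, tending to $0$ as $j\to\infty$, with the following property. If $1\le j\le r-2$, then any set $\Gamma$ of at most $2B$ spaces of dimension $r$ contains at most $2^{(a(r-j)+\eta_j)B}$ codes.
\end{Lemma}

\begin{proof}
Put $\Delta=2^{j/2}$ and let $K\subseteq\Gamma$ be a code. Start with $S=\emptyset$ and $F=\Gamma$. While some $X\in K\cap F$ has more than $\Delta$ neighbours in $F$, add $X$ to $S$ and remove $X$ and its neighbours from $F$. At the end $|S|\le2B/\Delta$, so by \eqref{eq:binom} there are at most $(e\Delta)^{2B/\Delta}$ possibilities for $S$.

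The set $S$ determines the final $F$, and hence the set $F'$ of members of $F$ with at most $\Delta$ neighbours in $F$. We have $S\subseteq K\subseteq S\cup F'$. By Lemma \ref{lem:johnson},
\[
|F'|\le a(r-j)B+2B\Delta q^{-j}\le a(r-j)B+2B/\Delta .
\]
We may therefore take $\eta_j=(2/\Delta)\log_2(2e\Delta)$.
\end{proof}

\begin{Theorem}\label{th:most}
For each $\varepsilon>0$ there is a number $N$ such that the following holds for all $q$ and $c$. Among the ranks $2\le r\le c$ with $[r]\ge N(\ln[c+1])^2$, all but at most $N$ satisfy
\[
A_q(r,r+c)\le\log_2m_q(r,r+c)\le(1+\varepsilon)A_q(r,r+c).
\]
\end{Theorem}

\begin{proof}
The lower bound always holds. Choose $j$ with $\eta_j\le\varepsilon/6$. The differences $a(r-j)-a(r)$, for $j+2\le r\le c$, are non-negative and have sum at most $j/2$. So at most $3j/\varepsilon$ of them exceed $\varepsilon/6$. We discard those ranks, and also the ranks $r<j+2$.

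Let $r$ be any other rank with $k\ge NL^2$. Then $D\ge N$, $\psi\le1/(2N)$ and $R\le768B/N$. If $N$ is large in terms of $\varepsilon$, Theorem \ref{th:containers} shows that the number of containers, multiplied by $e^R$, is at most $2^{\varepsilon B/6}$. By Theorem \ref{th:compare} and Lemma \ref{lem:second},
\[
\log_2m_q(r,n)\le\big(a(r-j)+\varepsilon/3\big)B\le\big(a(r)+\varepsilon/2\big)B\le(1+\varepsilon)A_q(r,n).
\]
It remains to require $N\ge j+3j/\varepsilon$ as well.
\end{proof}

\begin{Remark}
For fixed $q$ and $\varepsilon$, the number of ranks $r\le c$ not covered by Theorem \ref{th:most} grows only logarithmically with $c$. We cannot exclude that $r=c$ is among them, and we do not prove that $\log_2m_q(r,2r)/q^{r(r-1)}$ converges. Corollary \ref{cor:JJP} only confines its limit points to $[1,\kappa_q]$. Likewise, when $q^{r-1}$ is comparable to $(n\ln q)^2$ we obtain the order of $\ln m_q(r,n)$ but not its leading constant.
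\end{Remark}

\section{Rank and Automorphisms}\label{sec:typical}

It was conjectured in \cite{MNWW11} that almost all matroids on $n$ elements have rank $\lfloor n/2\rfloor$ or $\lceil n/2\rceil$, and that almost all are asymmetric. We finish by proving the $q$-analogues of both statements. Both proofs use that $\kappa_q<2$. Let $m_q(n)$ be the number of all $q$-matroids on $\Fq^n$.

\begin{Proposition}\label{prop:unimodal}
Let $n\ge4$ and let $q^n$ be sufficiently large. Then $m_q(r,n)^2\le m_q(r+1,n)$ for $0\le r<\lfloor n/2\rfloor$. In particular, $m_q(r,n)$ is unimodal in $r$.
\end{Proposition}

\begin{proof}
We have $m_q(0,n)=1$. A $q$-matroid of rank $1$ has a single hyperplane, so $m_q(1,n)\le q^{n^2}$, whereas $\log_2m_q(2,n)\ge q^{n-2}$.

Now let $r\ge2$. By Lemma \ref{lem:A}, $\log_2m_q(r+1,n)\ge q^{n-2r}Q$, and $q^{n-2r}\ge4$. If $r\ge n/4$, then $q^{r-1}\ge q^{n/8}$, so $\log_2m_q(r,n)\le2Q$ by Corollary \ref{cor:ranges}(2). If $r<n/4$, then $q^{n-2r}\ge q^{n/2}$, while $\log_2m_q(r,n)=O(Q\,n\ln q)$ by Corollary \ref{cor:order}. In both cases the inequality follows. Unimodality follows from $m_q(r,n)=m_q(n-r,n)$.
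\end{proof}

For the rest of the section $r=\lfloor n/2\rfloor$. For $n\ge4$ we then have $q^{r-1}\ge q^{n/5}$, so that $\psi=o(1)$ and $R=o(Q)$.

\begin{Corollary}\label{cor:rank}
Let $n\ge4$ and $q^n\to\infty$. Then almost all $q$-matroids on $\Fq^n$ have rank $\lfloor n/2\rfloor$ or $\lceil n/2\rceil$, and
\[
1\le\frac{\log_2m_q(n)}{q^{(\lfloor n/2\rfloor-1)\lceil n/2\rceil}}\le\kappa_q+o(1).
\]
\end{Corollary}

\begin{proof}
By Proposition \ref{prop:unimodal} and duality, the other ranks contribute at most $(n+1)\,m_q(r,n)^{1/2}$, where $m_q(r,n)\ge2^Q$. The estimate then follows from Corollary \ref{cor:ranges}(2).
\end{proof}

An \textbf{automorphism} of $(E,\rho)$ is a map $g\in\GL(E)$ with $\rho(gU)=\rho(U)$ for all $U$. Scalar maps are always automorphisms.

\begin{Lemma}\label{lem:fixed}
Let $n\ge6$ and let $g\in\GL(E)$ be non-scalar. In any code, the number of members fixed by $g$ is $O(q^{1-r}B)$.
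\end{Lemma}

\begin{proof}
A member on which $g$ acts as a scalar lies in an eigenspace of dimension at least $r$. There are at most two such eigenspaces, and each is a proper subspace of $E$. So there are at most $2\qb{n-1}{r-1}\big/k\le2q^{1-r}B$ members of this kind.

Let $X$ be any other fixed member. The eigenspaces of $g$ in $X$ are proper subspaces whose sum is direct, so $X$ contains at most $(q^{r-1}-1)+(q-1)$ eigenvectors. Hence at least $(q-1)(q^{r-1}-1)\ge q^r/4$ vectors $v\in X$ are such that $\langle v,gv\rangle$ is a $2$-space of $X$. Counting the $(r-1)$-spaces through a given $2$-space shows that it lies in at most $\qb{n-2}{r-3}\big/[r-2]\le4q^{(r-3)(n-r)}$ members of the code. As there are at most $q^n$ vectors $v$, the number of such $X$ is at most $16q^{(r-2)(n-r)}=16q^{r-n}Q$.
\end{proof}

\begin{Theorem}
Let $n\ge6$ and $q^n\to\infty$. Then almost all $q$-matroids on $\Fq^n$ have only scalar automorphisms.
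\end{Theorem}

\begin{proof}
If $g$ is an automorphism of $M$, then its inverse transpose is an automorphism of $M^*$. By Corollary \ref{cor:rank}, we may therefore restrict to rank $r=\lfloor n/2\rfloor$.

Suppose that $M$ has a non-scalar automorphism $g$. Then $g$ permutes $K(M)$, and $K(M)$ lies in a container $\Gamma$. There are at most $q^{n^2}=2^{o(Q)}$ choices for $g$, and by Theorem \ref{th:containers} there are $2^{o(Q)}$ choices for $\Gamma$. By Lemma \ref{lem:fixed} and \eqref{eq:binom}, there are $2^{o(Q)}$ choices in $\Gamma$ for the set of fixed members of $K(M)$. The rest of $K(M)$ is a union of orbits of $g$ of size at least two, and $\Gamma$ contains at most $|\Gamma|/2$ such orbits. Finally, by Theorem \ref{th:compare}, there are $2^{o(Q)}$ choices for $M$ once $K(M)$ is known.

Altogether there are at most $2^{(\kappa_q/2+o(1))Q}$ such $q$-matroids. Since $\kappa_q/2<0.87$ and $m_q(r,n)\ge2^Q$, their proportion tends to zero.
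\end{proof}

\end{document}
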